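\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the propeller conjecture in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Heilman, Jagannath and Naor that
$$
\sum_{i=1}^k\left\|\int_{A_i}x\,d\gamma(x)\right\|^2\le\frac{9}{8\pi}
$$
whenever $A_1,\ldots,A_k$ partition $\R^3$, where $\gamma$ is the standard Gaussian measure. The original proof was computer-assisted. Heilman recently replaced the computer search by a classification of the critical partitions, which rests on the spherical geometry of the original proof and ends with a numerically located root. We keep his symmetry argument and dispense with both of these ingredients. One integration by parts replaces the spherical geometry, and a convexity argument shows that no critical partition into four cones does better than the regular one. The only numerical input is that $484<486$.
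\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\times$ are the scalar product, Euclidean norm and cross product of $\R^3$, and $d\gamma(x)=(2\pi)^{-3/2}e^{-\|x\|^2/2}dx$. Partitions are finite and measurable, and may have empty members. Given a partition $P=\{A_1,\ldots,A_k\}$ of $\R^3$, write
$$
\zeta_i=\int_{A_i}x\,d\gamma(x)\qquad\text{and}\qquad F(P)=\sum_{i=1}^k\|\zeta_i\|^2 .
$$
Note that the moments $\zeta_i$ sum to zero. A \emph{wedge} is the product of a planar sector with apex $0$ and the line orthogonal to its plane, which we call the axis. We say that $P$ is a \emph{propeller} if, null sets aside, it consists of three wedges of angle $2\pi/3$ with a common axis.

\begin{theorem}[Main theorem; geometric formulation]\label{thm:main}
Every partition $P$ of $\R^3$ satisfies
\begin{equation}\label{eq:main}
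F(P)\le\frac{9}{8\pi}.
\end{equation}
Equality holds if and only if $P$ is a propeller.
\end{theorem}

Khot and Naor~\cite{KN} conjectured~\eqref{eq:main} in every dimension, proved it in the plane, and reduced the case of $\R^3$ to partitions into four cones. Heilman, Jagannath and Naor~\cite{HJN} settled that case by a long sequence of estimates for spherical triangles, followed by a computer search of a three-dimensional parameter space. In 2026 OpenAI~\cite{OAI} proved the conjecture in all dimensions, taking the theorem of~\cite{HJN} as an input. Heilman~\cite{Hei} then simplified that argument, identified the equality cases, and gave a proof in $\R^3$ that needs no computer search. His is the simplest earlier proof that we know of.

The theorem is often quoted in the following form.

\begin{theorem}[Main theorem; probabilistic formulation]\label{thm:prob}
Any four centered, jointly Gaussian random variables satisfy
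$$
\E\max\{g_1,g_2,g_3,g_4\}\le\frac{3}{2\sqrt{2\pi}}\Big(\sum_{i=1}^4\E g_i^2\Big)^{1/2}.
$$
\end{theorem}

Indeed, subtracting the average of the $g_i$ preserves the left side and does not increase the right side. We may then take $g_i=\langle x,z_i\rangle$ on $(\R^3,\gamma)$. If $\R^3$ is partitioned according to which $g_i$ is largest, the left side equals $\sum_i\langle\zeta_i,z_i\rangle$, and the Cauchy--Schwarz inequality applies. By~\cite{KN}, Theorem~\ref{thm:main} also identifies $2\pi/3$ as the best constant in a Grothendieck inequality and as the Unique Games hardness threshold of a kernel clustering problem; see~\cite[Thms.~1.3 and~1.4]{HJN}.

Our proof follows the same route as Heilman's, so we say exactly what is borrowed and what is new. The reduction to cones (Proposition~\ref{prop:max}) and the planar case (Lemma~\ref{lem:planar}) are due to Khot and Naor. The step showing that a critical partition into four cones has threefold symmetry (Lemma~\ref{lem:sym}) is Heilman's, from the proof of~\cite[Lem.~3.1]{Hei}. The simplification lies in what comes before and after that step.

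Before it, one needs the identities in Lemma~\ref{lem:id}. In~\cite{Hei} the product formula~\eqref{eq:product} is extracted by a rank argument from an equilibrium condition~\cite[Lem.~3.14 and Cor.~3.15]{HJN}. That condition, like the sum of squares formula~\cite[Lem.~3.9]{HJN}, comes at the end of a chain of lemmas that starts from Minchin's formula for the moment of a spherical triangle. Here both formulas come from a single integration by parts.

After it, one equation in one unknown remains. Heilman shows by convexity that it has at most two roots, locates the second root numerically, and refers to~\cite[Lem.~4.1]{HJN} for the numerical values of $F$. We observe that the function in his equation is the derivative of a one-variable expression for $F$ itself. Convexity then says which root has the larger value, so the second root need never be found (Lemma~\ref{lem:convex}). The resulting proof uses only calculus and linear algebra, and it invokes no result from the papers just cited.

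Section~\ref{sec:overview} sets up the notation and outlines the argument. Inequality~\eqref{eq:main} is proved in Sections~\ref{sec:identities} and~\ref{sec:convex}, and the case of equality is treated in Section~\ref{sec:equality}.

\section{An overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

Associate to a partition $P=\{A_1,\ldots,A_k\}$ the closed convex cones
$$
V_i=\Big\{x\in\R^3:\ \langle x,\zeta_i\rangle=\max_{j}\,\langle x,\zeta_j\rangle\Big\}.
$$
Call $P$ \emph{critical} if $k\ge2$, if $\langle\zeta_i,\zeta_j\rangle<0$ for all $i\neq j$, and if each $A_i$ agrees with $V_i$ up to a null set. Were~\eqref{eq:main} false, some critical partition would violate it. A critical partition has at most four members, and if it has two or three then they are wedges, whose moments are explicit.

When $k=4$ the cones are spanned by triples of four vectors $b_1,\ldots,b_4$ with sum zero. Let $\theta_{ij}$ be the angle between $b_i$ and $b_j$. We show that $F(P)$ is a fixed multiple of $\sum_{i<j}\theta_{ij}^2$, and that $\theta_{ij}/\sin\theta_{ij}$ is proportional to $\|b_i\|\|b_j\|$. The latter relation forces three of the $b_i$ to have the same length. The configuration then lies in a one-parameter family, and it is a stationary point of $\sum_{i<j}\theta_{ij}^2$ along that family. So is the regular configuration, in which all six angles equal
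$$
\eta_0=\arccos(-1/3).
$$
Comparing the two gives $\sum_{i<j}\theta_{ij}^2\le6\eta_0^2$, which is small enough.

\section{Proofs of basic identities and estimates}\label{sec:identities}

\begin{prop}\label{prop:max}
\textup{(a)} For each $k$, the function $F$ has a maximizer among the partitions into $k$ sets. Every maximizer satisfies $A_i\subseteq V_i$ for all $i$, up to null sets.

\textup{(b)} If such a maximizer has $k\ge2$ and $\langle\zeta_i,\zeta_j\rangle<0$ for all $i\ne j$, then it is critical.

\textup{(c)} The moments of a critical partition span a space of dimension $k-1$. In particular $k\le4$.
\end{prop}

\begin{proof}
(a) For $z=(z_1,\ldots,z_k)\in(\R^3)^k$ put
$$
\Phi(z)=2\int_{\R^3}\max_i\,\langle x,z_i\rangle\,d\gamma(x)-\sum_{i=1}^k\|z_i\|^2 .
$$
This function is continuous and tends to $-\infty$ at infinity, so it has a maximum $M$. For every $z$ and every partition $P$,
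\begin{equation}\label{eq:dual}
\Phi(z)\ge\sum_{i=1}^k\big(2\langle\zeta_i,z_i\rangle-\|z_i\|^2\big)=F(P)-\sum_{i=1}^k\|\zeta_i-z_i\|^2,
\end{equation}
with equality exactly when $\langle x,z_i\rangle=\max_j\langle x,z_j\rangle$ almost everywhere on each $A_i$. The choice $z=(\zeta_i)$ shows that $F\le M$. Choosing instead a maximizer $z$ of $\Phi$, and a partition that gives equality in~\eqref{eq:dual}, shows that $F$ attains the value $M$. Finally, if $F(P)=M$ then~\eqref{eq:dual} must be an equality for $z=(\zeta_i)$.

(b) The $\zeta_i$ are distinct, so the $V_i$ overlap only in planes. Now apply (a).

(c) Since $\sum_i\zeta_i=0$, we have $\|\sum_ic_i\zeta_i\|^2=-\sum_{i<j}\langle\zeta_i,\zeta_j\rangle(c_i-c_j)^2$ for all $c\in\R^k$. This vanishes only when all the $c_i$ are equal.
\end{proof}

In polar coordinates one sees that the moment of a wedge of angle $\alpha$ points along the bisector of its sector and has length
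\begin{equation}\label{eq:wedge}
\frac1{2\pi}\int_0^\infty r^2e^{-r^2/2}\,dr\int_{-\alpha/2}^{\alpha/2}\cos t\,dt=\frac{2\sin(\alpha/2)}{\sqrt{8\pi}}.
\end{equation}
In particular, $F=9/(8\pi)$ for a propeller.

\begin{lemma}[Two or three sets]\label{lem:planar}
A critical partition with $k\le3$ satisfies~\eqref{eq:main}, strictly unless it is a propeller.
\end{lemma}

\begin{proof}
The moments lie in a plane, so the $V_i$ are wedges with a common axis. If $k=2$ they are half-spaces, and $F(P)=1/\pi$. If $k=3$, let $u_1,u_2,u_3$ be unit vectors along the rays that separate the three sectors. The numerator in~\eqref{eq:wedge} is the length of a chord of the unit circle, so
$$
8\pi F(P)=\sum_{i<j}\|u_i-u_j\|^2=9-\|u_1+u_2+u_3\|^2 .
$$
The last norm vanishes only if the three angles equal $2\pi/3$.
\end{proof}

\begin{lemma}[Four sets]\label{lem:id}
Let $P$ be a critical partition with $k=4$. There are numbers $a_1,\ldots,a_4>0$ and angles $\theta_{ij}=\theta_{ji}\in(0,\pi)$, $i\ne j$, such that
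\begin{gather}
\frac{\theta_{ij}}{\sin\theta_{ij}}=a_ia_j\quad\text{for all }i\neq j,\label{eq:product}\\
a_i+\sum_{j\ne i}a_j\cos\theta_{ij}=0\quad\text{for all }i,\label{eq:balance}\\
F(P)=\frac1{2\pi^3}\sum_{i<j}\theta_{ij}^2.\label{eq:squares}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:max}(c), the only linear relation among the moments is $\sum_j\zeta_j=0$. So there are unique vectors $b_1,\ldots,b_4\in\R^3$ with
$$
\langle b_i,\zeta_j\rangle=\tfrac14-\delta_{ij},
$$
and they satisfy $\sum_ib_i=0$. Let $\{i,j,\ell,r\}=\{1,2,3,4\}$. Then $b_i,b_j,b_\ell$ is the basis dual to $\zeta_r-\zeta_i$, $\zeta_r-\zeta_j$, $\zeta_r-\zeta_\ell$. Hence $V_r$ consists of the points $x=y_ib_i+y_jb_j+y_\ell b_\ell$ with $y\in[0,\infty)^3$. The Jacobian $D=|\det(b_i,b_j,b_\ell)|>0$ is the same for all triples, because $\sum_ib_i=0$.

Let $\theta_{ij}$ be the angle between $b_i$ and $b_j$. Since $\langle b_\ell,x\rangle e^{-\|x\|^2/2}=-\frac{\partial}{\partial y_\ell}e^{-\|x\|^2/2}$, integration in $y_\ell$ gives
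$$
\frac14=\int_{V_r}\langle b_\ell,x\rangle\,d\gamma(x)
=\frac{D}{(2\pi)^{3/2}}\int_0^\infty\!\!\int_0^\infty e^{-\|y_ib_i+y_jb_j\|^2/2}\,dy_i\,dy_j
=\frac{D}{(2\pi)^{3/2}}\cdot\frac{\theta_{ij}}{\|b_i\times b_j\|}.
$$
In the last step we used that $e^{-\|x\|^2/2}$ has integral $\theta$ over a planar sector of angle $\theta$. Thus $\theta_{ij}=c\|b_i\times b_j\|$ with $c=(2\pi)^{3/2}/(4D)$, which is~\eqref{eq:product} for $a_i=\sqrt c\,\|b_i\|$. The scalar product of $\sum_jb_j=0$ with $b_i$ gives~\eqref{eq:balance}. Finally, duality of the two bases gives $\zeta_r-\zeta_\ell=\pm(b_i\times b_j)/D$, so $\|\zeta_r-\zeta_\ell\|=4\theta_{ij}/(2\pi)^{3/2}$. As the moments sum to zero, $F(P)=\frac14\sum_{\ell<r}\|\zeta_r-\zeta_\ell\|^2$, and~\eqref{eq:squares} follows.
\end{proof}

\begin{lemma}[Threefold symmetry; Heilman~\cite{Hei}]\label{lem:sym}
In Lemma~\ref{lem:id}, number the sets so that $a_1\le a_2\le a_3\le a_4$. Then $a_1=a_2=a_3$.
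\end{lemma}

\begin{proof}
On $(0,\pi)$ the function $t/\sin t$ is strictly increasing, and $\kappa(t)=t\cot(t/2)$ is strictly decreasing. By~\eqref{eq:product} and~\eqref{eq:balance},
$$
\sum_{j\ne i}\kappa(\theta_{ij})=\sum_{j\ne i}a_ia_j(1+\cos\theta_{ij})=a_i\Big(\sum_{j\ne i}a_j-a_i\Big).
$$
Subtract the case $i=3$ from the case $i=1$ to get
$$
\big(\kappa(\theta_{12})-\kappa(\theta_{23})\big)+\big(\kappa(\theta_{14})-\kappa(\theta_{34})\big)=(a_1-a_3)(a_2+a_4-a_1-a_3)\le0 .
$$
If $a_1<a_3$, then~\eqref{eq:product} gives $\theta_{12}<\theta_{23}$ and $\theta_{14}<\theta_{34}$, and the left side is positive. So $a_1=a_3$.
\end{proof}

\section{Comparison with the regular partition}\label{sec:convex}

\begin{lemma}\label{lem:convex}
A critical partition with $k=4$ satisfies $F(P)\le 3\eta_0^2/\pi^3<9/(8\pi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym} and~\eqref{eq:product}, the angles $\theta_{12},\theta_{13},\theta_{23}$ have a common value $\theta$, and $\theta_{14},\theta_{24},\theta_{34}$ have a common value $\eta$. Equation~\eqref{eq:balance} for $i=4$ reads $a_4=-3a_1\cos\eta$, so $\eta\ge\eta_0$ because $a_4\ge a_1$. Substituting this expression for $a_4$ into~\eqref{eq:balance} for $i=1$, and into~\eqref{eq:product}, yields
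\begin{equation}\label{eq:two}
1+2\cos\theta=3\cos^2\eta\qquad\text{and}\qquad\frac{\eta}{\sin\eta}+3\cos\eta\cdot\frac{\theta}{\sin\theta}=0 .
\end{equation}
The pair $\theta=\eta=\eta_0$ also solves~\eqref{eq:two}.

For $t\in(\pi/2,\pi)$ define $f(t)\in(0,2\pi/3)$ by $1+2\cos f(t)=3\cos^2t$, and put
$$
G(t)=t^2+f(t)^2 .
$$
Then $f(\eta)=\theta$ and $f(\eta_0)=\eta_0$, and~\eqref{eq:squares} says that $F(P)=3G(\eta)/(2\pi^3)$. Differentiating the definition of $f$ gives $f'\sin f=3\sin t\cos t<0$. So $f$ is decreasing, and
$$
G'(t)=2\sin t\left(\frac t{\sin t}+3\cos t\cdot\frac{f(t)}{\sin f(t)}\right).
$$
By~\eqref{eq:two}, $G'$ vanishes at $\eta_0$ and at $\eta$.

We claim that $G'$ is convex. The definition of $f$ is equivalent to $2\sin(f/2)=\sqrt3\sin t$. Differentiating this and squaring gives
$$
(f')^2=\frac{3\cos^2t}{\cos^2(f/2)}=4-\sec^2\frac f2,\qquad\text{and hence}\qquad f''=-\frac12\sec^2\frac f2\,\tan\frac f2 .
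$$
Therefore
$$
\tfrac12G''=1+(f')^2+ff''=5-\sec^2\frac f2\,\Big(1+\frac f2\tan\frac f2\Big).
$$
The right side decreases with $f$, so it increases with $t$, as claimed.

A convex function is nonpositive between any two of its zeros. Thus $G(\eta)\le G(\eta_0)=2\eta_0^2$, that is, $F(P)\le3\eta_0^2/\pi^3$. By concavity of the sine, $\sin(\pi/9)>\frac23\sin(\pi/6)=\frac13$. Hence $\eta_0<\frac\pi2+\frac\pi9=\frac{11\pi}{18}$, and
\[
\frac{3\eta_0^2}{\pi^3}<\frac{484}{432\pi}<\frac{486}{432\pi}=\frac9{8\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of inequality~\eqref{eq:main}]
Suppose that $k$ is the least number of sets for which~\eqref{eq:main} fails. Clearly $k\ge2$. Let $P$ maximize $F$ among the partitions into $k$ sets. Merging $A_i$ and $A_j$ produces a partition into $k-1$ sets, so
$$
F(P)+2\langle\zeta_i,\zeta_j\rangle\le\frac9{8\pi}<F(P)\qquad\text{for all }i\ne j .
$$
By Proposition~\ref{prop:max}, $P$ is critical and $k\le4$. This contradicts Lemma~\ref{lem:planar} or Lemma~\ref{lem:convex}.
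\end{proof}

Together with~\eqref{eq:wedge}, this proves the bound and shows that propellers attain it.

\section{The case of equality}\label{sec:equality}

It remains to show that $F(P)=9/(8\pi)$ only for propellers, a fact also proved in~\cite{Hei}. We may assume that all $k$ members of $P$ have positive measure, and we argue by induction on $k$. Note that $k\ge2$, and that $P$ is a maximizer by~\eqref{eq:main}. If $\langle\zeta_i,\zeta_j\rangle<0$ for all $i\ne j$, then $P$ is critical, and it is a propeller by Lemmas~\ref{lem:planar} and~\ref{lem:convex}.

Otherwise, merge two sets with $\langle\zeta_i,\zeta_j\rangle\ge0$. By~\eqref{eq:main} this scalar product is zero and the merged partition attains equality, so it is a propeller by induction. Thus $k=4$, and we may assume that $\{A_1,A_2,A_3\cup A_4\}$ is a propeller and $\langle\zeta_3,\zeta_4\rangle=0$. Since $\zeta_3+\zeta_4\neq0$, it follows that $\zeta_3\ne\zeta_4$.

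By Proposition~\ref{prop:max}(a), the closed cone $V_1$ contains the first wedge, and hence the whole axis. So every $\zeta_1-\zeta_j$ is orthogonal to the axis, and the plane $(\zeta_3-\zeta_4)^\perp$ contains the axis. By Proposition~\ref{prop:max}(a) again, this plane cuts the third wedge into $A_3$ and $A_4$, up to null sets. These are therefore adjacent wedges whose angles are positive and sum to $2\pi/3$. Their moments are nonzero and point along their bisectors, so they form an angle of $\pi/3$. This contradicts $\langle\zeta_3,\zeta_4\rangle=0$ and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{9}

\bibitem{Hei}
S.~Heilman.
\newblock On the propeller conjecture.
\newblock Preprint, arXiv:2610.32158, 2026.

\bibitem{HJN}
S.~Heilman, A.~Jagannath, and A.~Naor.
\newblock Solution of the propeller conjecture in $\R^3$.
\newblock {\em Discrete Comput. Geom.}, 50(2):263--305, 2013. arXiv:1112.2993.

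\bibitem{KN}
S.~Khot and A.~Naor.
\newblock Approximate kernel clustering.
\newblock {\em Mathematika}, 55(1--2):129--165, 2009. arXiv:0807.4626.

\bibitem{OAI}
OpenAI.
\newblock The Gaussian propeller bound in every dimension.
\newblock Preprint, September 2026. \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
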